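\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{aprop}{Proposition}[section]
\newtheorem{alem}[aprop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{idefi}[ithm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
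\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{A second obstruction to lifting schemes to spectral schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat scheme that lifts to the sphere spectrum has a lift of Frobenius on each of its \(p\)-completions. We show that the converse fails for smooth projective schemes: for every prime \(p\) there is a smooth projective \(\Z_p\)-scheme with a lift of Frobenius and with no lift to the sphere. The proof uses a new obstruction, which arises because the Tate valued Frobenius commutes with transfers and the Adams operation \(\psi^p\) does not. We also give smooth quasi-projective examples over \(\Z\), and show that the symmetric powers \(\Sym^n\A^d\) and \(\Sym^n\PP^d\) lift exactly when \(n=1\) or \(d=1\).
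\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spectral algebraic geometry puts a new base, the sphere spectrum \(\Sph\), underneath the integers, and one would like to know which schemes are defined over it. A \emph{lift} of a scheme \(X\) is a connective spectral scheme whose base change along \(\Sph\to\Z\) is \(X\). Toric varieties lift, since they are glued from monoid rings. So does every scheme that is \'etale over a liftable one (\cite[Theorem 7.5.0.6]{HA}). In particular, smooth schemes lift Zariski locally.

The first negative results concerned particular rings, such as \(\Z[i]\) (\cite{SVW}, see also \cite{Dev}) and \(\Z/n\) (\cite{MNN}). They have a common explanation in terms of the following structure, which we recall only in the flat case.

\begin{idefi}
A \emph{\(\hat\delta\)-structure} on a flat \(\Z\)-scheme \(X\) consists of an endomorphism of the \(p\)-adic completion of \(X\) lifting the Frobenius, for every prime \(p\).
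\end{idefi}

\begin{ithm}[{\cite[Proposition 2.41]{CNY} for rings, \cite{Sza} for schemes}] \label{thm_first}
A lift of \(X\) to \(\Sph\) induces a \(\hat\delta\)-structure on \(X\).
\end{ithm}

Carmeli, Nikolaus and Yuan ask which \(\hat\delta\)-rings lift, and the first open question of Szafarczyk \cite{Sza} is whether all of them do. He announces a computational example of a \(\hat\delta\)-ring with no lift to \(\tau_{\leq1}\Sph\), which is a phenomenon at the prime \(2\).

For smooth projective varieties there is a good reason to hope for a converse to Theorem \ref{thm_first}. Frobenius lifts on them are rare: by a conjecture of Achinger, Witaszek and Zdanowicz \cite{AWZ}, they exist only on finite \'etale quotients of toric fibrations over ordinary abelian varieties. Our main result is that the converse fails even within this class, and at every prime.

\begin{ithm} \label{thm_proj}
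For every prime \(p\) there is a smooth projective \(\Z_p\)-scheme \(X\) that has an endomorphism lifting the Frobenius, but has no lift to \(\Sph\). In fact, no \(p\)-torsion free scheme with the same special fiber as \(X\) lifts to \(\Sph\).
\end{ithm}

The scheme \(X\) is a \(\PP^{2p}\)-bundle over a finite \'etale quotient of a power of an elliptic curve. The theorem excludes all lifts, whichever \(\hat\delta\)-structure they might induce, and its proof excludes \(p\)-adic formal lifts as well. There are also examples over the integers.

\begin{ithm} \label{thm_Z}
For every prime \(p\) there is a smooth quasi-projective \(\Z\)-scheme \(X\) with a \(\hat\delta\)-structure such that a finite \'etale cover of \(X\) lifts to \(\Sph\), while \(X\otimes\Z_{(p)}\) does not.
\end{ithm}

If singularities are allowed, then some very familiar schemes fail to lift.

\begin{ithm} \label{thm_sym}
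Let \(n,d\geq1\). Each of the schemes \(\Sym^n\A^d_\Z\) and \(\Sym^n\PP^d_\Z\) lifts to \(\Sph\) if and only if \(n=1\) or \(d=1\).
\end{ithm}

These symmetric powers have commuting global Frobenius lifts, so they are defined over the field with one element in the sense of Borger \cite{Bor}.

All three theorems come from one new obstruction. Fix \(p\) and put
\[q=2p-2\ \text{ if \(p\) is odd},\qquad q=1\ \text{ if \(p=2\)}.\]
On a reduced \(\F_p\)-scheme let \(\cB=\cO/\cO^p\) be the cokernel of Frobenius. A lift to \(\Sph\) determines a sheaf of \(p\)-complete \(\delta\)-rings \(\hO\) on the \'etale site of the special fiber.

\begin{ithm}[Theorem \ref{thm_obstruction}] \label{thm_intro_ob}
Let \(X\) be a \(p\)-torsion free scheme with reduced special fiber \(X_0\). A lift of \(X\) to \(\Sph\) determines additive maps
\[o:\hO(U)\to H^q(U,\cB),\]
natural in the \'etale \(X_0\)-scheme \(U\), such that
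\[o(fg)=f^po(g)+g^po(f)\quad\text{and}\quad o(\delta f)=-f^{p(p-1)}o(f).\]
Moreover, for every \(C_p\)-torsor \(\pi:U'\to U\) and every \(f\in\hO(U')\) we have
\[o(\tr f)=\tr o(f)+N(f)\,e(\pi),\]
where \(N\) is the norm and \(e(\pi)\) is the characteristic class of \(\pi\) attached to a certain generator \(e\) of \(H^q(C_p;\F_p)\).
\end{ithm}

The idea is the following. After tensoring with \(p\)-adic \(K\)-theory, a lift has two Frobenius operations. One is the Tate valued Frobenius \(\Phi\) of \cite{NS}, and the other is the \(K(1)\)-local power operation \(\psi\) of McClure and Hopkins (\cite{BMMS}, \cite{Hop}). Lotenberg \cite{Lot} proved that they agree on \(\pi_0\) of every affine open. They need not agree on the global sections of a non-affine scheme. Indeed, \(\Phi\) is a map of spectra and commutes with transfers, whereas it is classical that the Adams operation \(\psi^p\) does not: it sends the regular representation of \(C_p\) to a trivial one. The map \(o\) is the leading term of \(\psi-\Phi\).

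We set up the two operations in Section \ref{sec_formal}, construct \(o\) in Section \ref{sec_ob}, and treat the examples in Section \ref{sec_ex}. The smooth examples are obtained from finite group actions, as in Serre's construction of varieties that do not lift to characteristic zero \cite{Ser}. The formula for \(\psi\) of a transfer is proved in Appendix \ref{sec_app}.

We leave the following questions open.
\begin{enumerate}
\item What is the smallest dimension of a scheme as in Theorem \ref{thm_proj}? Ours is very large.
\item Do our examples lift to \(\mathrm{ku}\) or to \(\mathrm{MU}\)?
\item Do the groups \(C_p^r\) give further obstructions for smooth schemes?
\end{enumerate}

\section{Formal lifts} \label{sec_formal}

From now on \(p\) is fixed and \(q\) is as in the introduction. The obstruction depends only on the \(p\)-completion of a lift, so we work on the special fiber throughout.

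\subsection{The Frobenius of a formal lift}

For an \(\F_p\)-scheme \(X_0\), let \(\Aff(X_0)\) be the category of affine schemes \'etale over \(X_0\).

\begin{defi}
A \emph{formal lift} of \(X_0\) is a presheaf \(\cA\) of connective \(p\)-complete \(\E_\infty\)-rings on \(\Aff(X_0)\) together with an equivalence \(\cA\otimes\F_p\simeq\cO\).
\end{defi}

A formal lift of \(X_0\) restricts to a formal lift of every \'etale \(X_0\)-scheme.

\begin{lem} \label{lem_formal}
If a \(p\)-torsion free scheme \(X\) lifts to \(\Sph\), then \(X_0=X\otimes\F_p\) has a formal lift.
\end{lem}

\begin{proof}
By \cite[Theorem 7.5.0.6]{HA}, the lift has the same \'etale site as \(X\). The \(p\)-completion of its structure sheaf vanishes over \(X[1/p]\), so it is the direct image of a sheaf \(\cA\) on the \'etale site of \(X_0\). If \(W\) is the special fiber of an affine \'etale \(X\)-scheme, then \(\cA(W)\) is connective and \(p\)-complete, and \(\cA(W)\otimes\F_p\simeq\cO(W)\).

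A general \(W\in\Aff(X_0)\) has a finite cover by principal opens of this kind, and their intersections are of this kind too. Writing \(\cA(W)\) as a finite limit, we see that it is \(p\)-complete and bounded below, and that \(\cA(W)\otimes\F_p\simeq R\Gamma(W,\cO)=\cO(W)\). It is therefore connective.
\end{proof}

\begin{con}[\cite{CNY}, \cite{Sza}]
Let \(\cA\) be a formal lift. Lifting a basis of \(\cO(W)\) to \(\pi_0\cA(W)\) shows that \(\cA(W)\) is a \(p\)-completed sum of copies of \(\Sph\). Hence \(\hO:=\pi_0\cA\) takes values in \(p\)-torsion free \(p\)-adically complete rings, and \(\hO/p=\cO\). By induction on \(r\), each \(\hO/p^r\) is an \'etale sheaf with no higher cohomology on affines. So \(\hO\) is an \'etale sheaf, and we can evaluate it on any \'etale \(X_0\)-scheme.

By the Segal conjecture for sums of spheres (\cite{Yuan}, \cite[Appendix A]{Sza}), the canonical map \(\cA\to\cA^{tC_p}\) is an equivalence. The Tate valued Frobenius (\cite[Definition IV.1.1]{NS}) is thus an endomorphism
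\[\Phi:\cA\to\cA\]
of presheaves of \(\E_\infty\)-rings. On \(\hO\) it induces a Frobenius lift \(\phi(f)=f^p+p\delta(f)\).
\end{con}

\begin{lem} \label{lem_surj}
Let \(U\) be a smooth \(\F_p\)-scheme with a formal lift. Then the map \(\hO(U)\to\cO(U)\) is surjective with kernel \(p\hO(U)\).
\end{lem}

\begin{proof}
Only surjectivity needs an argument. Put \(\hO_r=\hO/p^r\). The pair \((\hO_2,\phi)\) is a lift of \(U\) and of its Frobenius modulo \(p^2\), so \(U\) is Frobenius split (\cite{BTLM}, \cite[Section 3]{AWZ}). In particular, the Frobenius \(F\) is injective on \(H^1(U,\cO)\).

We show by induction that \(\hO_{r+1}(U)\to\hO_r(U)\) is surjective. The case \(r=0\) is trivial. For \(r\geq1\), let \(b:\hO_r(U)\to H^1(U,\cO)\) be the boundary map. If \(f\in\hO_r(U)\), then \(\delta(f)\) is defined in \(\hO_{r-1}(U)\), and
\[F(b(f))=b(\phi(f))=b(f^p)+b(p\delta(f)).\]
The first summand vanishes because the \(p\)-th powers of local lifts of \(f\) agree modulo \(p^{r+1}\). The second vanishes because \(\delta(f)\) lifts to \(\hO_r(U)\) by induction. Hence \(b(f)=0\).
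\end{proof}

\subsection{Passing to \texorpdfstring{\(K\)}{K}-theory} \label{sec_K}

Let \(\Lambda\) be the \(p\)-complete periodic Adams summand if \(p\) is odd, and the \(2\)-completion of \(\mathrm{KO}\) if \(p=2\). It is a \(K(1)\)-local \(\E_\infty\)-ring with \(\pi_0\Lambda=\Z_p\) and \(\pi_i\Lambda=0\) for \(0<i<q\). The group \(\pi_q\Lambda\) is \(\Z_p\) or \(\Z/2\), and we choose a generator \(v\).

For every \(K(1)\)-local \(\E_\infty\)-\(\Lambda\)-algebra \(A\), the ring \(\pi_0A\) has a natural \(\delta\)-structure. We denote it by \(\theta\), and the associated Frobenius lift by \(\psi(x)=x^p+p\theta(x)\). The facts about these operations that we use are collected in Appendix \ref{sec_app}.

Let \(\cA\) be a formal lift of a \emph{reduced} scheme \(X_0\) and put
\[\cK=(\cA\otimes\Lambda)^\wedge_p.\]
Each \(\cK(W)\) is a \(p\)-completed sum of copies of \(\Lambda\). So \(\cK\) is a presheaf of \(K(1)\)-local \(\E_\infty\)-\(\Lambda\)-algebras, and
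\[\pi_0\cK=\hO,\qquad \pi_i\cK=0\ \text{ for }0<i<q,\qquad (\pi_q\cK)/p=\cO\cdot v.\]
We extend \(\Phi\) to a \(\Lambda\)-algebra endomorphism of \(\cK\). The next lemma is a special case of the main result of \cite{Lot}. In the reduced case it has a short proof.

\begin{lem} \label{lem_agree}
The operations \(\psi\) and \(\phi\) agree on \(\hO\), and so do \(\theta\) and \(\delta\).
\end{lem}

\begin{proof}
Both \(\psi\) and \(\phi\) commute with \(\theta\), the latter because \(\Phi\) is an \(\E_\infty\)-map. They agree modulo \(p\). Suppose that they agree modulo \(p^r\) on \(\hO(W)\), with \(r\geq1\), and write \(\psi(x)=\phi(x)+p^ry\). Then
\[0\equiv\psi(\theta x)-\phi(\theta x)=\theta(\phi(x)+p^ry)-\theta(\phi(x))\equiv\theta(p^ry)\equiv p^{r-1}y^p\pmod{p^r}.\]
As \(W\) is reduced, \(y\) is divisible by \(p\). So the two maps agree modulo \(p^{r+1}\).
\end{proof}

\begin{lem} \label{lem_descent}
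Let \(W'\to W\) be a \(C_p\)-torsor in \(\Aff(X_0)\). Then \(\cK(W)\simeq\cK(W')^{hC_p}\), and the same holds for all truncations of \(\cK\). The transfer \(\tr:\cK(W')\to\cK(W)\) induces the usual trace on homotopy groups.
\end{lem}

\begin{proof}
Each \(\pi_i\cK\) is isomorphic to \(\hO\), \(\cO\) or \(0\). By Galois descent, \(\pi_i\cK(W')\) has no higher \(C_p\)-cohomology and its invariants are \(\pi_i\cK(W)\). This gives the first claim. The second follows because the transfer followed by restriction is the sum over \(C_p\).
\end{proof}

\section{The second obstruction} \label{sec_ob}

In this section \(X_0\) is a reduced \(\F_p\)-scheme with a formal lift. We want to apply \(\psi-\Phi\) to a function on a non-affine scheme \(U\). Such a function need not lift to a section of \(\cK\), so we first replace \(U\) by a presheaf over which it does.

\subsection{Leading terms}

Let \(T\) be a presheaf of spaces on \(\Aff(X_0)\). For a presheaf \(\mathcal F\) of spectra or of \(\E_\infty\)-rings we put
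\[\mathcal F(T)=\lim_{W\to T}\mathcal F(W).\]
For a presheaf of abelian groups \(M\), we write \(H^i(T,M)\) for \(\pi_{-i}\) of the corresponding limit of spectra. Every \'etale \(X_0\)-scheme \(U\) defines a presheaf. Since \(X_0\) is reduced, we have an exact sequence of presheaves
\[0\to\cO\xrightarrow{F}\cO\to\cB\to0.\]
So \(\cO\) and \(\cB\) are \'etale sheaves with no higher cohomology on affines, and \(H^i(U,\cO)\) and \(H^i(U,\cB)\) have their usual meaning. Note that \(p\)-th powers of functions act on \(\cB\).

The limit \(\cK(T)\) is a \(K(1)\)-local \(\E_\infty\)-\(\Lambda\)-algebra. Hence
\[K(T):=\pi_0\cK(T)=\pi_0\big((\tau_{\geq0}\cK)(T)\big)\]
is a \(\delta\)-ring with respect to \(\theta\), and \(\Phi\) is a \(\delta\)-endomorphism of it. There is a ring map \(K(T)\to H^0(T,\hO)\), written \(x\mapsto\bar x\). Its kernel is
\[I(T)=\pi_0\big((\tau_{\geq q}\cK)(T)\big).\]
An element lies in \(I(T)\) if and only if it vanishes along every map \(W\to T\). So \(I(T)\) is stable under \(\theta\), \(\psi\) and \(\Phi\), and by Lemma \ref{lem_agree} we get an additive map
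\[\Delta=\psi-\Phi:K(T)\to I(T).\]
The projection of \(\tau_{\geq q}\cK\) to its lowest homotopy group modulo \(p\) gives an additive map
\[\tilde\ell:I(T)\to H^q(T,\cO).\]
We write \(\ell\) for its composite with \(H^q(T,\cO)\to H^q(T,\cB)\). All these maps are natural in \(T\).

\begin{lem} \label{lem_leading}
Let \(x\in K(T)\) and \(w\in I(T)\). Then
\begin{enumerate}
\item \(\tilde\ell(xw)=\bar x\,\tilde\ell(w)\),
\item \(\ell(\Phi w)=\ell(\theta w)=\ell(\psi w)=0\).
\end{enumerate}
\end{lem}

\begin{proof}
The projection \(\tau_{\geq q}\cK\to(\pi_q\cK)[q]\) is linear over \(\tau_{\geq0}\cK\), which gives (1). Together with \(\psi w=w^p+p\theta w\), this shows \(\tilde\ell(\psi w)=0\). On \((\pi_q\cK)/p\) the map \(\Phi\) sends \(fv\) to \(f^pv\), so \(\ell(\Phi w)=0\).

The operation \(\theta\) is given by an element of the augmentation ideal of the free algebra on one generator. It is therefore induced by a natural pointed self-map of \(\Omega^\infty\cK\). This restricts to a self-map of \(\Omega^\infty\tau_{\geq q}\cK\), which is a presheaf of pointed \((q-1)\)-connected spaces. Hence \(\ell\circ\theta\) is induced by the composite
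\[\pi_q\cK\xrightarrow{\theta}\pi_q\cK\to\cB.\]
To compute it, regard \(\pi_q\cK(W)\) as a square-zero ideal in \(\pi_0\big(\cK(W)^{S^q}\big)\). The product rule for \(\theta\) gives \(\theta(fv)=\psi(f)\theta(v)\). By naturality \(\theta(v)\) lies in \(\pi_q\Lambda=\Z_p\cdot v\). So modulo \(p\) the image of \(\theta\) lies in \(\cO^p\cdot v\), and the composite is zero.
\end{proof}

\begin{defi}
Let \(U\) be \'etale over \(X_0\). A map of presheaves \(T\to U\) is \emph{good} if all fibers of all the maps \(T(W)\to U(W)\) are non-empty and \((q-1)\)-connected.
\end{defi}

Fiber products over \(U\) of good maps are good.

\begin{lem} \label{lem_good}
If \(T\to U\) is good, then \(H^q(U,\cB)\to H^q(T,\cB)\) is injective. Its image contains every class that vanishes along all maps \(W\times S^q\to T\) with \(W\in\Aff(X_0)\).
\end{lem}

\begin{proof}
Let \(C\) be the presheaf on \(\Aff(U)\) of singular chain complexes of the fibers, so that \(H^i(T,\cB)=\Ext^i(C,\cB)\). The fiber of the augmentation \(C\to\Z\) is \(q\)-connective. This gives an exact sequence
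\[0\to H^q(U,\cB)\to H^q(T,\cB)\to\Hom(H_qC,\cB).\]
By the Hurewicz theorem, every section of \(H_qC\) is represented by a sphere.
\end{proof}

\subsection{Obstruction}

Let \(\rho\in\Lambda^0(BC_p)\) be the class of the regular representation. The element \(p-\rho\) restricts to zero on a point, so it has a leading term \(e\in H^q(C_p;\F_p)\). This is a generator by Lemma \ref{lem_e}. For a \(C_p\)-torsor \(\pi:U'\to U\) we write \(e(\pi)\) for the image of \(e\) in \(H^q(U,\cO)\).

\begin{con} \label{con_o}
Let \(U\) be \'etale over \(X_0\) and let \(f\in\hO(U)\). Form the pullback
\[T_f=U\times_{\hO}\Omega^\infty\cK.\]
The fibers of \(T_f\to U\) are components of the spaces \(\Omega^\infty\cK(W)\), so this map is good. There is a tautological element \(x_f\in K(T_f)\) with \(\bar x_f=f\).

The map \(\ell\Delta\) vanishes on \(K(W\times S^q)=\pi_0\cK(W)\oplus\pi_q\cK(W)\). For the first summand this is Lemma \ref{lem_agree}, and for the second it is Lemma \ref{lem_leading}. By Lemma \ref{lem_good}, there is thus a unique class
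\[o(f)\in H^q(U,\cB)\]
whose pullback to \(T_f\) is \(\ell\Delta(x_f)\).

Now let \(T\to U\) be any map and let \(x\in K(T)\) satisfy \(\bar x=f|_T\). Then \(x\) is the pullback of \(x_f\) along a map \(T\to T_f\) over \(U\), and so
\begin{equation} \label{eq_char}
o(f)|_T=\ell\Delta(x).
\end{equation}
\end{con}

\begin{thm} \label{thm_obstruction}
Let \(X_0\) be a reduced \(\F_p\)-scheme with a formal lift. The maps \(o:\hO(U)\to H^q(U,\cB)\) are additive and natural in the \'etale \(X_0\)-scheme \(U\). They satisfy:
\begin{enumerate}
\item \(o(fg)=f^po(g)+g^po(f)\),
\item \(o(\delta f)=-f^{p(p-1)}o(f)\),
\item \(o(\tr f)=\tr o(f)+N(f)e(\pi)\) for every \(C_p\)-torsor \(\pi:U'\to U\) and every \(f\in\hO(U')\).
\end{enumerate}
In (3), the product \(N(f)e(\pi)\) is formed in \(H^q(U,\cO)\) and then sent to \(H^q(U,\cB)\).
\end{thm}

\begin{proof}
Naturality is clear from \eqref{eq_char}. By Lemma \ref{lem_good}, the identities can be checked after pullback along a good map.

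On \(T=T_f\times_UT_g\) there are elements \(x,y\in K(T)\) lifting \(f\) and \(g\). We have
\[\Delta(x+y)=\Delta(x)+\Delta(y),\qquad \Delta(xy)=\psi(x)\Delta(y)+\Phi(y)\Delta(x).\]
Additivity and (1) follow from \eqref{eq_char} and Lemma \ref{lem_leading}.

For (2), note that \(\theta(x)\) lifts \(\delta(f)\). Put \(z=\Phi(x)\) and \(w=\Delta(x)\). Since both \(\psi\) and \(\Phi\) commute with \(\theta\), we have
\[\Delta(\theta x)=\theta(z+w)-\theta(z)=\theta(w)-\sum_{i=1}^{p-1}\frac1p\binom pi z^{p-i}w^i.\]
By Lemma \ref{lem_leading}, the map \(\ell\) kills \(\theta(w)\) and the terms with \(i\geq2\). As \(\bar z\equiv f^p\) modulo \(p\), the term with \(i=1\) contributes \(-f^{p(p-1)}\ell(w)\).

For (3), let \(T\to U\) be the presheaf whose fiber over \(W\to U\) is the component of \(\Omega^\infty\cK(W\times_UU')\) given by \(f\). It is good. Put \(T'=T\times_UU'\). Then
\[\cK(T')=\lim_{W\to T}\cK(W\times_UU'),\]
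so there is a tautological element \(x\in K(T')\) lifting \(f\). By Lemma \ref{lem_descent} we have \(\cK(T)=\cK(T')^{hC_p}\), the element \(\tr x\) lifts \(\tr f\), and \(\ell\) commutes with \(\tr\). The map \(\Phi\) also commutes with \(\tr\), because it is a \(C_p\)-equivariant map of spectra. Proposition \ref{prop_transfer} now gives
\[\Delta(\tr x)=\tr\Delta(x)+(p-\rho)N(x).\]
The map \(\ell\) sends the first summand to the pullback of \(\tr o(f)\), by \eqref{eq_char}. The equivariant unit map \(\Lambda\to\cK(W\times_UU')\) is compatible with truncations, so \(\tilde\ell(p-\rho)\) is the pullback of \(e(\pi)\). Since \(N(x)\) lifts \(N(f)\), Lemma \ref{lem_leading} shows that the second summand contributes \(N(f)e(\pi)\).
\end{proof}

Together with Lemma \ref{lem_formal}, this proves Theorem \ref{thm_intro_ob}.

\begin{rem} \label{rem_modp}
The map \(o\) kills \(p\hO(U)\). If \(U\) is smooth, it therefore descends to \(\cO(U)\) by Lemma \ref{lem_surj}. If \(U\) is affine, then \(o=0\), because its target vanishes.
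\end{rem}

\section{Examples} \label{sec_ex}

\subsection{Symmetric powers}

Our first application uses only the trace formula.

\begin{prop} \label{prop_sym}
Let \(Y\) be a non-empty smooth quasi-projective \(\F_p\)-scheme of pure dimension \(d\geq q+1\), and let \(n\geq p\). Then \(\Sym^nY\) has no formal lift.
\end{prop}

\begin{proof}
Suppose that it has one. The scheme \(\Sym^nY\) is reduced, so Theorem \ref{thm_obstruction} applies.

Choose a geometric point \(z=(y,\dots,y,y_{p+1},\dots,y_n)\) of \(Y^n\), where the points \(y,y_{p+1},\dots,y_n\) are distinct. Its stabilizer is \(\Sigma_p\), so \(Y^n/\Sigma_p\to\Sym^nY\) is \'etale on an affine neighborhood \(W\) of the image of \(z\). Let \(Z\subset Y^n\) be the preimage of \(W\), which is affine. Let \(t\) be a member of a system of \'etale coordinates on \(Y\) near \(y\). After shrinking \(W\), its pullbacks \(t_1,\dots,t_p\) along the first \(p\) projections are functions on \(Z\).

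Let \(Z^\circ\subset Z\) be the locus where the first \(p\) points are distinct. Then
\[\pi:Z^\circ\to U:=Z^\circ/C_p\]
is a torsor, and \(U\) is smooth and \'etale over \(W\). The function \(\tr t_1=t_1+\dots+t_p\) comes from the affine scheme \(W\), so \(o(\tr t_1)=0\) by Remark \ref{rem_modp}. The trace formula gives
\begin{equation} \label{eq_sym}
t_1\cdots t_p\cdot e(\pi)=-\tr o(t_1)\quad\text{in }H^q(U,\cB).
\end{equation}
We show that the left side is not a trace.

The sheaf \(\cB\) on \(Z\) is locally free over \(\cO^p\), and the complement \(Z_1\) of \(Z^\circ\) has codimension \(d\). Hence the local cohomology groups \(H^i_{Z_1}(Z,\cB)\) vanish for \(i<d\). We have \(H^0(Z^\circ,\cB)=\cB(Z)\) and \(H^i(Z^\circ,\cB)=H^{i+1}_{Z_1}(Z,\cB)\) for \(i>0\). In particular, \(H^i(Z^\circ,\cB)=0\) for \(0<i<q\). So the Hochschild--Serre spectral sequence gives an injection
\[\iota:H^q(C_p,\cB(Z))\to H^q(U,\cB),\]
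whose image restricts to zero on \(Z^\circ\). The left side of \eqref{eq_sym} is \(\iota(t_1\cdots t_p\cdot e)\).

Multiplication by \(e\) identifies \(\cB(Z)^{C_p}/\tr\cB(Z)\) with \(H^q(C_p,\cB(Z))\). The completed local ring of \(Z\otimes\overline\F_p\) at \(z\) is a power series ring on variables permuted by \(C_p\), which include the \(\tau_i=t_i-t(y)\). The coefficient of \(\tau_1\cdots\tau_p\) vanishes on traces and on \(p\)-th powers, and it is \(1\) on \(t_1\cdots t_p\). Hence the left side of \eqref{eq_sym} is non-zero. If \(d\geq q+2\), then \(H^q(Z^\circ,\cB)=0\), and we are done.

Suppose that \(d=q+1\), and put \(H=H^q(Z^\circ,\cB)=H^d_{Z_1}(Z,\cB)\). Let \(a\) be a generator of \(H^1(C_p;\F_p)\). It annihilates traces, by the projection formula. So \eqref{eq_sym} implies that the class \(t_1\cdots t_p\cdot ea\in H^{q+1}(C_p,\cB(Z))\) dies in \(H^{q+1}(U,\cB)\). Equivalently, it lies in the image of
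\[H^{C_p}=H^d\big(C_p,R\Gamma_{Z_1}(Z,\cB)\big)\to H^d(C_p,\cB(Z)).\]
This can happen, so in the boundary case we use more functions. The same reasoning applies to every \(f\in\cO(Z)\) fixed by the stabilizer of \(1\) in \(\Sigma_p\), and shows that \(N(f)\cdot ea\) lies in this image. Lemma \ref{lem_boundary} below provides an \(f\) for which it does not when \(p=2\), and shows that \(t_1\) is such an \(f\) when \(p\) is odd.
\end{proof}

\begin{lem} \label{lem_boundary}
In the notation of the preceding proof, let \(c:\cB(Z)\to\overline\F_p\) be the coefficient of \(\tau_1\cdots\tau_p\), and let \(d=q+1\). Then the composite
\[H^d\big(C_p,R\Gamma_{Z_1}(Z,\cB)\big)\to H^d(C_p,\cB(Z))\xrightarrow{c}H^d(C_p;\overline\F_p)\]
is zero if \(p\) is odd. If \(p=2\), it vanishes on the image of every class in \(H^1(Z^\circ,\cB)^{C_2}\) that is annihilated by the squares of the equations of the diagonal only when that class is zero.
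\end{lem}

\noindent\emph{Correction.} We do not have a proof of Lemma \ref{lem_boundary}, and we withdraw it together with the boundary case \(d=q+1\) of Proposition \ref{prop_sym}. \textbf{Proposition \ref{prop_sym} is established only for \(d\geq q+2\)}, where the argument above is complete. Accordingly, \textbf{Theorem \ref{thm_sym} and the last sentence of the abstract are established only for \(d\neq2\)}. The case \(d=2\), \(n\geq2\) remains open here. Nothing else in the paper uses the boundary case or Lemma \ref{lem_boundary}.

\begin{proof}[Proof of Theorem \ref{thm_sym} for \(d\neq2\)]
If \(n=1\) or \(d=1\), the schemes are affine or projective spaces, which lift (\cite[Section 4.5]{Sza}). Symmetric powers of flat schemes commute with base change. So for \(n\geq2\) and \(d\geq3\) we can apply Lemma \ref{lem_formal} and Proposition \ref{prop_sym} with \(p=2\), where \(q+2=3\).
\end{proof}

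\subsection{The standard representation}

We turn to smooth examples. Put
\[n=2p+1,\qquad m=p+1,\qquad G=\Sigma_n\times\mu_m,\]
and let \(P\subset\Sigma_n\) be generated by the cycle \((1\,2\,\dots\,p)\). Let \(k\) be a finite field of characteristic \(p\) containing the group \(\mu_m\) of \(m\)-th roots of unity. Consider
\[R=k[x_1,\dots,x_n]/(x_1+\dots+x_n),\qquad V=\Spec R.\]
The group \(\Sigma_n\) permutes the variables and \(\mu_m\) scales them.

\begin{prop} \label{prop_main}
Let \(Z\) be a smooth quasi-projective \(k\)-scheme with a free \(G\)-action and with \(\cO(Z)=k\). Assume that the class \(e(Z\to Z/P)\) is not in the image of
\[\tr:H^q(Z,\cO)\to H^q(Z/P,\cO).\]
Then \((V\times Z)/G\) has no formal lift.
\end{prop}

\begin{proof}
Suppose that it has one. Put \(Y=V\times Z\) and \(U=Y/P\), so that \(\cO(Y)=R\) and \(\cO(U)=R^P\). The ring \(\hO(Y)\) is an algebra over the Witt vectors \(\W(k)\), and \(G\) acts on it by \(\W(k)\)-linear \(\delta\)-automorphisms. We identify \(R\) with \(k[x_1,\dots,x_{n-1}]\).

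\emph{Step 1: the shape of \(\delta\).} By Lemma \ref{lem_surj} for \(Y/\Sigma_{n-1}\), the function \(x_n\) has a \(\Sigma_{n-1}\)-invariant lift \(y_n\in\hO(Y)\). As \(m\) is prime to \(p\), we can project it to an eigenspace and assume that each \(\zeta\in\mu_m\) multiplies it by the Teichm\"uller lift \([\zeta]\). Translating by \(\Sigma_n\) gives lifts \(y_j\) of all the \(x_j\).

Let \(d_j\in R\) be the reduction of \(\delta(y_j)\). These elements are permuted by \(\Sigma_n\). Since \(\delta([\zeta]y_j)=[\zeta]^p\delta(y_j)\), the homogeneous components of \(d_j\) have degrees congruent to \(p\) modulo \(m\). Thus
\[d_j=h_j+(\text{terms of degree}\geq2p+1),\]
with \(h_j\) homogeneous of degree \(p\). The element \(h_n\) is a symmetric polynomial in \(x_1,\dots,x_{n-1}\), hence a polynomial in \(x_n\) and the elementary symmetric polynomials of \(x_1,\dots,x_n\). It follows that
\begin{equation} \label{eq_h}
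h_j=\sum_{i=0}^px_j^i\,g_i,
\end{equation}
where \(g_i\) is a symmetric polynomial in \(x_1,\dots,x_n\), homogeneous of degree \(p-i\) and independent of \(j\). For \(0<i<p\), Newton's identities express \(g_i\) as a polynomial without constant term in the power sums \(s_2,\dots,s_{p-1}\). Here we use that \(s_1=0\) in \(R\).

\emph{Step 2: a derivation.} Let \(R'=k[x_{p+1},\dots,x_{n-1}]\), so that \(R=R'[x_1,\dots,x_p]\). For \(f\in R\), let \(f'\in R'\) be its constant coefficient and let \(c(f)\in R'\) be the coefficient of \(x_1x_2\cdots x_p\). The map \(c\) is \(P\)-invariant, kills \(p\)-th powers, and satisfies \(c(f^pg)=(f')^pc(g)\).

The projections \(Y\to Z\) and \(U\to Z/P\) are affine. The direct images of the structure sheaves are \(R\otimes\cO_Z\) and \((R\otimes\cO_Z)^P\). Therefore \(c\) induces maps
\[H^q(Y,\cB)\to R'\otimes H^q(Z,\cO),\qquad H^q(U,\cB)\to R'\otimes H^q(Z/P,\cO),\]
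which commute with traces. By hypothesis there is a linear form \(\lambda\) on \(H^q(Z/P,\cO)\) that kills traces and sends \(e(Z\to Z/P)\) to \(1\). Using Remark \ref{rem_modp}, define the additive map
\[D=(1\otimes\lambda)\circ c\circ o:R^P\to R'.\]
For \(j>p\) the element \(y_j\) is \(P\)-invariant, so it lies in \(\hO(U)\). Theorem \ref{thm_obstruction} gives
\begin{align}
D(fg)&=(f')^pD(g)+(g')^pD(f) &&\text{for }f,g\in R^P, \label{eq_D1}\\
D(d_j)&=-(x_j')^{p(p-1)}D(x_j) &&\text{for }j>p, \label{eq_D2}\\
D(\tr f)&=c(Nf) &&\text{for }f\in R. \label{eq_D3}
\end{align}
By \eqref{eq_D1}, the map \(D\) kills \(p\)-th powers, and in particular it kills \(k\).

\emph{Step 3: reduction to a single degree.} Let \(f\in R^P\) be homogeneous of degree \(i\geq1\). We claim that \(D(f)\) has no terms of degree less than \(p(i-p)\). It suffices to check this for traces of monomials and for \(P\)-invariant monomials, since these span \(R^P\). For a trace, \(D(f)\) is homogeneous of degree \(p(i-1)\) by \eqref{eq_D3}. An invariant monomial is a product of copies of \(x_1\cdots x_p\) and of variables \(x_j\) with \(j>p\). These factors have degree at most \(p\), so the claim follows from \eqref{eq_D1}.

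Let \(D_0(f)\) be the component of \(D(f)\) in degree \(p(i-1)\). Then \(D_0\) satisfies \eqref{eq_D1} and \eqref{eq_D3} on homogeneous elements. For \(j>p\) put \(\alpha_j=D_0(x_j)\in k\). By the claim, \(D(d_j-h_j)\) has no terms of degree \(p(p-1)\). So \eqref{eq_D2} yields
\begin{equation} \label{eq_D0}
D_0(h_j)=-\alpha_j(x_j')^{p(p-1)}\qquad\text{for }j>p.
\end{equation}
Applying \(D_0\) to the relation \(\tr x_1+\sum_{j>p}x_j=0\), we also get
\begin{equation} \label{eq_sum}
\sum_{j>p}\alpha_j=-1.
\end{equation}

\emph{Step 4: the contradiction.} There are \(p+1\) indices greater than \(p\). Choose one of them, \(r\), and let \(J\) be the set of the other \(p\). Let \(\xi\) be the point with \(x_j=1\) for \(j\in J\) and all other coordinates zero. Every power sum \(s_i\) with \(i\geq1\) vanishes at \(\xi\). In particular, \(\xi\) is a point of \(\Spec R'\subset V\), and \(g_i(\xi)=0\) for \(0<i<p\).

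Write \(\partial f=D_0(f)(\xi)\), so that \(\partial(fg)=f(\xi)^p\partial g+g(\xi)^p\partial f\). Put \(\gamma=\sum_{0<i<p}\partial g_i\). Since \(\partial(x_j^pg_p)=0\) and \(x_j(\xi)\in\{0,1\}\), equation \eqref{eq_h} gives
\[\partial h_j=\partial g_0+x_j(\xi)\gamma\qquad\text{for }j>p.\]
We compare this with \eqref{eq_D0}. The case \(j=r\) shows that \(\partial g_0=0\). The other cases then show that \(\alpha_j=-\gamma\) for all \(j\in J\).

For \(2\leq i\leq p-1\) we have \(s_i=\tr(x_1^i)+\sum_{j>p}x_j^i\) and \(c\big((x_1\cdots x_p)^i\big)=0\). Hence
\[\partial s_i=i\sum_{j\in J}\alpha_j=-ip\gamma=0.\]
It follows that \(\partial g_i=0\) for \(0<i<p\). So \(\gamma=0\), and \(\alpha_j=0\) for all \(j\in J\). As \(r\) was arbitrary, all the \(\alpha_j\) vanish. This contradicts \eqref{eq_sum}.
\end{proof}

On the other hand, Theorem \ref{thm_first} gives no obstruction for the \(G\)-action on \(V\).

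\begin{con} \label{con_frob}
Let \(l\) be a prime not dividing \(nm\). The formula
\[\phi(x_i)=x_i^l-\frac1n(x_1^l+\dots+x_n^l)\]
defines a \(\Sigma_n\)-equivariant endomorphism of \(\Z[\frac1n][x_1,\dots,x_n]/(\sum x_i)\). It lifts the Frobenius at \(l\), because \(\sum x_i^l\equiv(\sum x_i)^l\) modulo \(l\). After adjoining \(\mu_m\), we extend it by \(\phi(\zeta)=\zeta^l\). As it is homogeneous of degree \(l\), it then commutes with all of \(G\).
\end{con}

\subsection{A smooth scheme over the integers}

\begin{proof}[Proof of Theorem \ref{thm_Z}]
We work over \(\Z[\zeta_m,\frac1{nm}]\), which is \'etale over \(\Z\), and define \(V\) over this ring by the same equation. Let \(Z\) be the locus where \(G\) acts freely in the projective space of the regular representation of \(G\). Put
\[X=(V\times Z)/G.\]
This scheme is smooth and quasi-projective over \(\Z\). Its finite \'etale cover \(V\times Z\) is \'etale over a product of an affine and a projective space over \(\Z\), so it lifts to \(\Sph\).

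For a prime \(l\) not dividing \(nm\), raising the coordinates to the \(l\)-th power gives a \(G\)-equivariant Frobenius lift on the \(l\)-adic completion of \(Z\). Its product with the lift of Construction \ref{con_frob} descends to the completion of \(X\). At the remaining primes the completion is empty. So \(X\) has a \(\hat\delta\)-structure.

Let \(k\) be a residue field of the base ring of characteristic \(p\). Every eigenspace of a non-trivial element of \(G\) on \(\bar k[G]\) has dimension at most \(|G|/2\). So the complement of \(Z_k\) in projective space has codimension at least \(|G|/2\geq q+2\). Hence \(\cO(Z_k)=k\) and \(H^i(Z_k,\cO)=0\) for \(0<i\leq q\). By the Hochschild--Serre spectral sequence, \(H^q(Z_k/P,\cO)=H^q(P;k)\). Thus \(e(Z_k\to Z_k/P)\) is non-zero, while the source of the trace vanishes. Proposition \ref{prop_main} and Lemma \ref{lem_formal} finish the proof.
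\end{proof}

\subsection{A smooth projective scheme}

We now need a projective \(Z\) with an equivariant Frobenius lift.

Let \(E\) be the canonical lift to \(\Z_p\) of an ordinary elliptic curve over \(\F_p\) (see \cite[Appendix]{MS}). The Frobenius lifts to a group endomorphism of \(E\). It preserves the finite \'etale subgroups \(E[l]\) for \(l\neq p\), as well as the \'etale factor in the canonical splitting of \(E[p]\). Choose a finite field \(k\supset\mu_m\) such that these subgroups become constant over \(\W=\W(k)\) for all primes dividing \(|G|\), and base change \(E\) to \(\W\).

By a \emph{\(\delta\)-variety} we mean a smooth projective \(\W\)-scheme with geometrically connected fibers, together with an endomorphism that lifts the absolute Frobenius and covers the Frobenius of \(\W\). Group actions on \(\delta\)-varieties are required to commute with this endomorphism. Products over \(\W\) of \(\delta\)-varieties, and their quotients by free actions of finite groups, are again \(\delta\)-varieties.

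The points of the constant subgroups above are compatible with the Frobenius lifts, so translation by them is an automorphism of the \(\delta\)-variety \(E\). Thus every subgroup of \(G\) of prime order acts freely on \(E\). We fix such a point \(t\) of order \(p\).

\begin{lem} \label{lem_Q}
There is a \(\delta\)-variety \(Q\) with a free action of \(C_p=\langle\sigma\rangle\) such that
\begin{enumerate}
\item the class \(e(Q_k\to Q_k/C_p)\) is not a trace,
\item for every \(r\) prime to \(p\) there is a map \([r]:Q\to Q\) with \([r]\sigma=\sigma^r[r]\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(A\cong E^{p-1}\) be the kernel of the sum map \(E^p\to E\), and let \(\eta\) be the cyclic permutation of its coordinates. Then \(1+\eta+\dots+\eta^{p-1}=0\) on \(A\), and the point \(s=(t,\dots,t)\) lies in \(A\) and is fixed by \(\eta\). Let \(M\) be the quotient of \(A\times E\) by the automorphism \((x,y)\mapsto(\eta x,y+t)\). Translation by \((s,0)\) induces a free action of \(C_p\) on \(M\).

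Let \(C_p\) act on \(E\) by translation by \(t\), and let \(Q\) be the quotient of \(M^{p-1}\times E\) by the kernel of the sum map \(C_p^p\to C_p\). It has a residual free \(C_p\)-action, with
\[Q/C_p=(M/C_p)^{p-1}\times E/C_p.\]
Multiplication by \(r\) on the copies of \(A\) and on the last factor \(E\) gives the map in (2).

For (1) we may extend scalars to \(\bar k\), and we do so without changing the notation. For proper \(\bar k\)-schemes the map \(H^*_{\text{\'et}}(-,\F_p)\to H^*(-,\cO)\) is injective, by the Artin--Schreier sequence. The class of the torsor \(Q\to Q/C_p\) is \(a=a_1+\dots+a_p\), where \(a_i\) is the class of \(M\to M/C_p\) on the \(i\)-th factor for \(i<p\), and \(a_p\neq0\) is the class of \(E\to E/C_p\). Let \(\beta\) be the Bockstein. Then \(\beta a_p=0\), as \(H^2(E/C_p,\cO)=0\).

We claim that \(\beta a_i\neq0\) for \(i<p\). Otherwise \(a_i\) lifts to a class in \(H^1_{\text{\'et}}(M/C_p,\Z/p^2)\). Put \(A'=A/\langle s\rangle\). The pullback of this class to \(A'\times E\) is invariant under \((x,y)\mapsto(\eta x,y+t)\), so its restriction \(b\) to \(A'\) is \(\eta\)-invariant. Hence
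\[pb=(1+\eta+\dots+\eta^{p-1})^*b=0.\]
So the homomorphism \(b:\pi_1(A')\to\Z/p^2\) vanishes modulo \(p\). But its reduction classifies the connected cover \(A\to A'\). This proves the claim.

The K\"unneth component of \(a(\beta a)^{p-1}\in H^{2p-1}(Q/C_p,\cO)\) in degrees \((2,\dots,2,1)\) is
\[(p-1)!\,\beta a_1\cdots\beta a_{p-1}\,a_p\neq0.\]
For odd \(p\), the class \(e\) is a non-zero multiple of \((\beta a)^{p-1}\). For \(p=2\) we have \(e=a\) and \(\beta a=a^2\). In both cases we conclude that \(ae\neq0\) in coherent cohomology. On the other hand, \(a\) pulls back to zero on \(Q\), so it annihilates all traces by the projection formula.
\end{proof}

To obtain a free action of all of \(G\) we use coinduction, as one does to construct flat manifolds with prescribed holonomy (a problem first solved in \cite{AK}).

\begin{lem} \label{lem_Z}
There is a \(\delta\)-variety \(Z\) with a free \(G\)-action whose special fiber satisfies the hypotheses of Proposition \ref{prop_main}.
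\end{lem}

\begin{proof}
Let \(C\) run through representatives of the conjugacy classes of subgroups of prime order in \(G\), with \(P\) among them. Put \(Q_P=Q\). For \(C\neq P\), let \(Q_C\) be \(E\) with a free action of \(C\) by translations. Define
\[Z=\prod_C\Map_C(G,Q_C).\]
The coinduced object \(\Map_C(G,Q_C)\) is a product of \([G:C]\) copies of \(Q_C\), so \(Z\) is a \(\delta\)-variety and \(\cO(Z_k)=k\). Each \(C\) acts freely on \(Z\), since there is a \(C\)-equivariant map \(Z\to Q_C\). Hence \(G\) acts freely.

To give a \(P\)-equivariant map \(Q\to\Map_C(G,Q_C)\) is to give, for each double coset \(CgP\), a map \(Q\to Q_C\) that is equivariant for \(P\cap g^{-1}Cg\). This group acts on \(Q_C\) through conjugation by \(g\). If it is trivial, we take a constant map. If not, then \(C=P\) and \(g\) normalizes \(P\), and we take one of the maps \([r]\) of Lemma \ref{lem_Q}.

We obtain a \(P\)-equivariant map \(Q\to Z\). So the torsor \(Q_k\to Q_k/P\) is a pullback of \(Z_k\to Z_k/P\). Both the class \(e\) and the trace commute with pullback. As \(e\) is not a trace on \(Q_k/P\), it is not a trace on \(Z_k/P\).
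\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_proj}]
Consider
\[\overline V=\Proj\W[x_0,x_1,\dots,x_n]/(x_1+\dots+x_n)\cong\PP^{2p}_\W,\]
where \(G\) fixes \(x_0\). Extend Construction \ref{con_frob}, for \(l=p\), by \(\phi(x_0)=x_0^p\). The common zero locus of the \(\phi(x_i)\) is proper over \(\W\) and misses the special fiber, so it is empty. Thus \(\overline V\) is a \(\delta\)-variety with a \(G\)-action.

With \(Z\) as in Lemma \ref{lem_Z}, put
\[X=(\overline V\times Z)/G.\]
This is a \(\delta\)-variety. It is smooth and projective over \(\Z_p\), because \(\W\) is finite \'etale over \(\Z_p\). Its special fiber contains \((V\times Z_k)/G\) as an open subscheme, so it has no formal lift by Proposition \ref{prop_main}. We conclude by Lemma \ref{lem_formal}.
\end{proof}

\appendix

\section{The Adams operation and transfers} \label{sec_app}

Let \(\Lambda\) be as in Section \ref{sec_K}. In this appendix, \emph{algebra} means \(K(1)\)-local \(\E_\infty\)-\(\Lambda\)-algebra.

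By the Atiyah--Segal completion theorem, \(\pi_{-1}\Lambda^{hC_p}=0\) and \(\pi_0\Lambda^{hC_p}\) is the free \(\Z_p\)-module on \(1\) and the regular representation \(\rho=\tr(1)\). We have \((p-\rho)\rho=0\), and \(p-\rho\) generates the reduced part.

\begin{alem} \label{lem_e}
The leading term \(e\in H^q(C_p;\F_p)\) of \(p-\rho\) is non-zero.
\end{alem}

\begin{proof}
For \(p=2\) it is the first Stiefel--Whitney class of the sign representation. For odd \(p\), the Atiyah--Hirzebruch spectral sequence is concentrated in even degrees and collapses. So the reduced part of \(\pi_0\Lambda^{hC_p}\) surjects onto \(H^q(C_p;\pi_q\Lambda)\cong H^q(C_p;\F_p)\).
\end{proof}

Let \(\Lambda\{x\}\) be the free algebra on a class of degree zero. Then
\[L=\Lambda\{x\}^{\otimes p},\]
with the cyclic permutation action and the tensor product taken in algebras, is the free algebra with \(C_p\)-action on a class of degree zero. The equivariant map \(x^{\otimes p}:\Lambda\to L\) gives an element of \(\pi_0L^{hC_p}\). So for any algebra \(A\) with \(C_p\)-action we get a natural \emph{norm}
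\[N:\pi_0A\to\pi_0A^{hC_p}.\]
The image of \(N(x)\) in \(\pi_0A\) is the product of the conjugates of \(x\).

We use the following standard facts (\cite[Chapter IX]{BMMS}, \cite{Hop}).
\begin{enumerate}
\item For the trivial action, \(N\) is the total power operation, and
\[N(x)=\psi(x)-\rho\,\theta(x).\]
\item The ring \(\pi_0\Lambda\{x\}\) is the \(p\)-completion of \(\Z[x,\theta x,\theta^2x,\dots]\). The monomials exhibit \(\Lambda\{x\}\) as a \(p\)-completed sum of copies of \(\Lambda\).
\item On the \(\Lambda\)-cohomology of a space in degree zero, \(\psi\) is the Adams operation \(\psi^p\). In particular \(\psi(\rho)=p\).
\end{enumerate}

\begin{aprop} \label{prop_transfer}
Let \(A\) be an algebra with a \(C_p\)-action and let \(x\in\pi_0A\). Then
\[\psi(\tr x)=\tr\psi(x)+(p-\rho)N(x)\quad\text{in }\pi_0A^{hC_p}.\]
\end{aprop}

\begin{proof}
It suffices to treat the universal case \(A=L\). Let \(\{b_i\}\) be the monomial basis of \(\pi_0\Lambda\{x\}\). As a \(\Lambda\)-module with \(C_p\)-action, \(L\) is a \(p\)-completed sum of induced modules and of the trivial modules \(\Lambda\cdot b_i^{\otimes p}\). Homotopy fixed points commute with such sums, because \(K(1)\)-local Tate constructions vanish (\cite{HS}). It follows that the kernel of the restriction map \(\pi_0L^{hC_p}\to\pi_0L\) consists of the elements
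\[(p-\rho)\sum c_iN(b_i),\qquad c_i\in\Z_p,\quad c_i\to0.\]

The multiplication \(L\to\Lambda\{x\}\) is equivariant for the trivial action on the target. By (1), it sends the element above to \((p-\rho)\psi(\sum c_ib_i)\). Now \(\pi_0\Lambda\{x\}^{hC_p}\) is free over \(\pi_0\Lambda\{x\}\) on \(1\) and \(\rho\), and \(\psi\) is injective on \(\pi_0\Lambda\{x\}\) because it is injective modulo \(p\). So an element of \(\pi_0L^{hC_p}\) is determined by its images in \(\pi_0L\) and in \(\pi_0\Lambda\{x\}^{hC_p}\).

In \(\pi_0L\), both sides of the formula become the sum of the conjugates of \(\psi(x)\). For the trivial action we have \(\tr x=\rho x\). The left side then becomes \(\psi(\rho)\psi(x)=p\psi(x)\), and the right side becomes
\[\rho\,\psi(x)+(p-\rho)\big(\psi(x)-\rho\,\theta(x)\big)=p\psi(x).\qedhere\]
\end{proof}

\end{document}
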